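\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\S{\mathbb{S}}
\def\ve{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{\bf Sharp remainder terms for the fourth order\\ Sobolev trace inequality on three-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} We strengthen the fourth order Sobolev trace inequality on the three-ball by a remainder term with best constant $3/4$. Equivalently, the inequality improves by the optimal factor four when the boundary volume has its center of mass at the origin. We also find sharp remainder terms for the reverse Sobolev inequalities on $\S^n$, $n\geqslant2$, of every order in $(n,n+2)$.

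\medskip
\noindent{\bf 2020 MSC:} 46E35, 58J32 (26D10, 53C18)\par}

\section{Introduction}

Sharp conformally invariant trace inequalities of order four on balls were found by Ache and Chang \cite{AC} in dimensions at least four, following the second order theory of Beckner \cite{Beckner} and others. In dimension three the critical exponent is negative and the energy is indefinite. This case was settled by X. Chen and S. Zhang \cite{CZ}.

To recall their theorem, let $\fint$ denote the average over a sphere, and write $\bar u=\fint u$ and $\|u\|_k=(\fint |u|^k)^{1/k}$ for $k\neq0$. For $U\in C^\infty(\overline{\B^3})$ with trace $u$, set
\[
\mathcal E[U]=\int_{\B^3}(\Delta U)^2\ud x+2\int_{\S^2}|\nabla u|^2\ud V_{\S^2}-\frac32\int_{\S^2}u^2\ud V_{\S^2}.
\]

\begin{thmA}[\cite{CZ}]
Suppose $u>0$ and
\begin{equation}\label{Neumann}
x\cdot\nabla U=\tfrac12u\qquad\text{on }\S^2.
\end{equation}
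Then $\mathcal E[U]+3\pi\|u\|_{-4}^2\geqslant0$. Equality holds exactly for the positive multiples of the biharmonic functions
\[
U_a(x)=\sqrt{\frac{|a|^2|x|^2-2a\cdot x+1}{1-|a|^2}}-\frac{1-|x|^2}{4}\sqrt{\frac{1-|a|^2}{|a|^2|x|^2-2a\cdot x+1}},\qquad a\in\B^3.
\]
\end{thmA}

The underlying inequality on $\S^2$ is one of the reverse Sobolev inequalities of Frank, K\"onig and Tang \cite{FKT}; see \cite{YZ,HY,Hang} for earlier cases. Gong, Q. Yang and Zhang \cite{GYZ} extended Theorem A to higher orders. They also found an explicit remainder term on $\S^n$ for orders in $(n+2,n+4)$. Theorem A belongs to the other range $(n,n+2)$. There K\"onig \cite{Konig} obtained a remainder term by compactness, with no explicit lower bound for its constant. So we ask: \emph{by how much can Theorem A be strengthened?}

A remainder term compares $U$ with an extremal function, which is selected by a center of mass condition. Let $n\geqslant2$, $0<\sigma<1$ and $p=-n/\sigma$. Theorem A corresponds to $n=2$, $\sigma=1/2$, $p=-4$. For $a\in\B^{n+1}$, the map $\psi_a(x)=(1-|a|^2)(x-a)/|x-a|^2-a$ is a conformal transformation of $\S^n$, with conformal factor $|\psi_a'|=(1-|a|^2)/|x-a|^2$. Given a positive continuous function $u$ on $\S^n$, put
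\[
v_a=|\psi_a'|^{-\sigma},\qquad u_a=(u/v_a)\circ\psi_a^{-1},\qquad \ell_u(a)=\fint u_a=\fint u\,v_a^{p-1}.
\]
We call $a$ a \emph{$k$-center} of $u$ if $\fint x\,u_a^k=0$. Every $u$ has a $k$-center for $k=p,\ p-1$ and $1$; see Section \ref{Sconf}. The $p$-center is the usual conformal barycenter of the volume $u^p\ud V_{\S^n}$. The $1$-centers are the ones used in \cite{Hang,GYZ,Konig}.

\begin{thm}\label{Tball}
Let $U\in C^\infty(\overline{\B^3})$ have trace $u>0$ and satisfy \eqref{Neumann}. If $a$ is a $(-4)$-center or a $(-5)$-center of $u$, then
\begin{equation}\label{mainball}
\mathcal E[U]+3\pi\|u\|_{-4}^2\ \geqslant\ \frac34\,\mathcal E\big[U-\ell_u(a)U_a\big]\ \geqslant\ 0.
\end{equation}
If $a$ is a $1$-center, the same holds with $3/5$ in place of $3/4$. In each case the constant is best possible, and both inequalities are strict unless $U=\ell_u(a)U_a$.
\end{thm}

Since centers always exist, Theorem \ref{Tball} needs no hypothesis beyond those of Theorem A. For $a=0$ it says that
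\begin{equation}\label{aubin}
3\pi\big(\bar u^2-\|u\|_{-4}^2\big)\leqslant\frac14\big(\mathcal E[U]+3\pi\bar u^2\big)\qquad\text{whenever}\quad\fint x\,u^{-4}=0.
\end{equation}
Theorem A is the same inequality with $1$ in place of $1/4$.

We next turn to spheres of any dimension. Let $\gamma=\frac n2+\sigma$. The fractional GJMS operator $P_{2\gamma}$ multiplies spherical harmonics of degree $l$ by $\Gamma(l+n+\sigma)/\Gamma(l-\sigma)$. With
\[
E[u]=\fint uP_{2\gamma}u,\qquad S=-\frac{\Gamma(n+\sigma)}{\Gamma(-\sigma)}>0,
\]
the reverse Sobolev inequality of \cite{FKT} reads $E[u]+S\|u\|_p^2\geqslant0$. Set
\[
C_1=\frac{\Gamma(\frac n2)\Gamma(n+\sigma)}{2\Gamma(n)\Gamma(\frac n2+\sigma)},\qquad C_2=\frac{(n+1)\sigma}{n+\sigma}.
\]

\begin{thm}\label{Tsphere}
Let $n\geqslant2$, $0<\sigma<1$ and $0<u\in H^\gamma(\S^n)$. Then
\begin{equation}\label{mainsphere}
E[u]+S\|u\|_p^2\ \geqslant\ C\,E\big[u-\ell_u(a)v_a\big]\ \geqslant\ 0
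\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(1)] $a$ is a $(p-1)$-center of $u$, and $C=C_1$;
\item[(2)] $a$ is a $p$-center of $u$, $n\geqslant1+2\sigma$, and $C=C_1$;
\item[(3)] $a$ is a $1$-center of $u$, and $C=C_2$.
\end{enumerate}
In each case the constant is best possible, and both inequalities are strict unless $u=\ell_u(a)v_a$.
\end{thm}

For the Paneitz operator on $\S^3$ the constants are $15\pi/64$ and $4/7$. In Corollary \ref{CBE} we show that K\"onig's stability constant exceeds $C_1>1/2$ and is attained; attainment was left open in \cite{Konig}. We do not treat $n=1$, and we leave open assertion (2) for $n=2$, $\sigma>1/2$.

Improvements such as \eqref{aubin} go back to Aubin \cite{Aubin} and Chang-Yang \cite{CY}. At the order $2\gamma=n$ the sharp version is the Chang-Yang conjecture, proved by Gui-Moradifam \cite{GM} for $n=2$ and by Gui-Li-Wei-Ye \cite{GLWY} for $n\geqslant3$. For positive exponents, sharp versions were recently obtained by Wei-Yan-Ye \cite{WYY} at order two (see also \cite{FJWX}) and by Y. Li \cite{Li} at order one. We know of no earlier sharp result of this kind with a negative exponent.

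Our proof borrows several ideas. The passage to a dual integral inequality follows \cite{GYZ}. The plan of playing an integral identity against the second variation, through the matrix of second moments, is that of \cite{GLWY}, which builds on Frank-Lieb \cite{FL}. Our test functions are dual versions of the corrected conformal variations in \cite{WYY,Li}, and transverse variations are used in \cite{WYY} as well. Two ingredients are new. One is a dual inequality that is not conformally invariant, which lets us reach the constraint in \eqref{aubin}. The other is a positivity property of rotations, Lemma \ref{Lrot}, which handles two-spheres.

Section \ref{S2} collects background. In Section \ref{S3} we state the dual inequality and outline its proof, which occupies Sections \ref{S4} and \ref{S5}. In Section \ref{S6} we deduce Theorems \ref{Tsphere} and \ref{Tball}.

\section{Background}\label{S2}

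From now on, an integral with no measure indicated is an average over $\S^n$. In double integrals we write $ff$ for $f(x)f(y)$. We put
\[
\theta=1-\sigma,\qquad q=\frac n{n+\sigma},\qquad t=t(x,y)=\frac{|x-y|^2}4=\frac{1-x\cdot y}2\in[0,1].
\]
A measure or a density is \emph{balanced} if its first moments vanish. Let $\Pi_l$ be the projection onto the spherical harmonics of degree $l$, and let $n_l$ be its rank.

\subsection{The inverse of $P_{2\gamma}$}

By the Funk-Hecke formula (see \cite{Beckner,GYZ}), for $s>0$ the operator $K_sf(x)=\int t(x,y)^sf(y)$ acts on harmonics of degree $l$ by
\begin{equation}\label{FH}
\kappa_l(s)=\frac{\Gamma(n)\Gamma(\frac n2+s)}{\Gamma(\frac n2)\Gamma(n+s)}\cdot\frac{(-s)_l}{(n+s)_l},
\end{equation}
where $(z)_l=z(z+1)\cdots(z+l-1)$. Write $K=K_\sigma$ and $\kappa_l=\kappa_l(\sigma)$. Then $\kappa_0=1/(2C_1)$, $\kappa_l<0$ for $l\geqslant1$, and
\begin{equation}\label{ED}
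E[u]=S\big(D[u]-\bar u^2\big),\qquad D[u]:=\sum_{l\geqslant1}\frac{\kappa_0}{|\kappa_l|}\|\Pi_lu\|_2^2.
\end{equation}

\begin{lem}\label{Lconst}
Let $\omega_1=\kappa_0-\frac12$.
\begin{enumerate}
\item[(1)] We have $\omega_1\geqslant\theta\kappa_0/2$. If $n=2$ then $\omega_1=\frac\theta{2(1+\sigma)}$, and if $n\geqslant3$ then $\omega_1\leqslant\frac{n\theta}{2(3+2\sigma)}$.
\item[(2)] We have
\[
1-C_1=\sum_{l\geqslant2,\ l\ \mathrm{even}}\frac{n_l|\kappa_l|}{\kappa_0},\qquad 1-C_2=\sum_{l\geqslant2}\frac{n_l|\kappa_l|}{\kappa_0}.
\]
In particular $C_2<C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The integral formula for $\Gamma'/\Gamma$ gives
\[
\partial_n\log\kappa_0=\int_0^\infty e^{-ns}\,\frac{1-e^{-\sigma s}}{1-e^{-s}}\Big(\frac{1+e^{-\sigma s}}{1+e^{-s}}-1\Big)\ud s>0.
\]
So $\kappa_0\geqslant1/(1+\sigma)$, with equality for $n=2$. This proves the first two claims. For $n=3,4$, the value at $n=4$ gives $\omega_1\leqslant\frac{\theta(6+\sigma)}{2(2+\sigma)(3+\sigma)}\leqslant\frac{3\theta}{2(3+2\sigma)}$. For $n\geqslant5$, Jensen's inequality gives $\omega_1\leqslant2^{-\sigma}-\frac12\leqslant\theta/2$, which suffices.

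(2) Expand $t^\sigma=\sum_ln_l\kappa_lG_l(x\cdot y)$, where the Gegenbauer polynomials are normalized by $|G_l|\leqslant G_l(1)=1$. The series converges uniformly, because $n_l|\kappa_l|=O(l^{-1-2\sigma})$. Now evaluate at $y=\pm x$ and use $n_1|\kappa_1|=C_2\kappa_0$.
\end{proof}

\subsection{Conformal transformations and centers}\label{Sconf}

Both $E$ and $\|\cdot\|_p$ are invariant under $u\mapsto|\psi'|^{-\sigma}u\circ\psi$ for conformal $\psi$; see \cite[Lemma 3]{FKT}. Hence the associated bilinear form satisfies $E[u,v_a]=-S\ell_u(a)$, and
\begin{equation}\label{rem}
E[u-\ell_u(a)v_a]=S\,D[u_a]=E[u]+S\,\ell_u(a)^2.
\end{equation}
The existence of a $p$-center is Hersch's lemma \cite{Hersch}. Since $\nabla\ell_u(0)=2(n+\sigma)\int xu$, conformal invariance shows that the $1$-centers are the critical points of $\ell_u$. As $|a|\to1$ we have $\ell_u(a)\geqslant\min u\cdot\int v_a^{p-1}\to\infty$, so $\ell_u$ has a minimum.

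On densities we use the action $f\mapsto f_\psi=|\psi'|^{n+\sigma}f\circ\psi$, which is the way $u^{p-1}$ transforms. It preserves $\|f\|_q$. It also preserves $\iint t^\sigma ff$, because $t(\psi x,\psi y)=|\psi'(x)||\psi'(y)|\,t(x,y)$. Let $X_i=\nabla x_i=e_i-x_ix$. These vector fields are conformal, and
\begin{equation}\label{Xt}
\operatorname{div}X_i=-nx_i,\qquad X_ix_j=\delta_{ij}-x_ix_j,\qquad (X_i^x+X_i^y)\,t=-(x_i+y_i)\,t.
\end{equation}
The next lemma gives, in particular, a $(p-1)$-center.

\begin{lem}\label{Lbal}
Let $f>0$ be continuous and $V(f)=2\iint t\,ff=(\int f)^2-|\int xf|^2$. Then $V(f_\psi)$ attains its maximum over all conformal $\psi$, and every maximizing $f_\psi$ is balanced.
\end{lem}

\begin{proof}
A change of variables gives $V(f_{\psi^{-1}})=2\iint t(\psi x,\psi y)^\theta\,t(x,y)^\sigma ff$. For $\psi=\psi_a$ this tends to zero as $|a|\to1$, by dominated convergence. Since $V$ is invariant under $O(n+1)$, the maximum is attained.

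Suppose $f$ itself is maximizing. Let $\xi=\int xf$ and $M=\int xx^Tf$. Differentiating along the flow of $X_i$ gives $0=\iint(x_i+y_i)\,t\,ff=\xi_i\int f-(M\xi)_i$. All eigenvalues of $M$ are less than $\int f$, so $\xi=0$.
\end{proof}

The following bound is due to Wei-Yan-Ye \cite{WYY}. We include the short proof from \cite[Lemma 2.4]{Li}.

\begin{lem}\label{Lthird}
If $f$ is a balanced probability density and $m_i=\int x_i^2f$, then $|\int x\,x_i^2f|\leqslant m_i(1-m_i)$.
\end{lem}

\begin{proof}
Let $v=x_ix-m_ie_i$. The vector $2(v\cdot x)v-|v|^2x$ has length $|v|^2$ and differs from $x_i^2x$ by a linear function of $x$. Finally, $\int|v|^2f=m_i(1-m_i)$.
\end{proof}

\subsection{The energy on three-balls}

Let $n=2$ and $\sigma=1/2$, so that $S=3/8$. Suppose $U$ satisfies \eqref{Neumann}, and let $\hat U$ be the biharmonic function with the same trace $u$ and the same normal derivative. By \cite[Proposition 2.1]{CZ}, the trace of a homogeneous harmonic polynomial $Y_l$ extends to $Y_l\cdot(1+\frac{2l-1}4(1-|x|^2))$. Its energy is $2(l-\frac12)(l+\frac12)(l+\frac32)\int_{\S^2}Y_l^2\ud V_{\S^2}$. Summing over $l$ and integrating by parts, we obtain as in \cite{CZ}
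\begin{equation}\label{ext}
\mathcal E[U]=8\pi E[u]+\int_{\B^3}\big(\Delta(U-\hat U)\big)^2\ud x.
\end{equation}

\section{A sharp integral inequality for balanced measures}\label{S3}

We consider two values of an exponent $r$, and write $\rho=1-r$ and $\nu=\sigma/(n\rho)$:
\begin{align*}
&\text{Case I:}&&r=q,&&\rho=\frac\sigma{n+\sigma},&&\nu=\frac1r;\\
&\text{Case II:}&&r=1-\frac\sigma n,&&\rho=\frac\sigma n,&&\nu=1,\qquad\text{assuming }n\geqslant1+2\sigma.
\end{align*}
For a finite measure $\mu\geqslant0$, let $f$ be the density of its absolutely continuous part, and put $N(\mu)=\int f^r$.

\begin{thm}\label{Tdual}
In both cases, every balanced probability measure $\mu$ on $\S^n$ satisfies
\begin{equation}\label{dual}
\iint t^\sigma\,\ud\mu\,\ud\mu-\frac12\ \geqslant\ \omega_1N(\mu)^{2\nu}.
\end{equation}
If $N(\mu)>0$, equality holds only for the uniform measure.
\end{thm}

Case I refines the reversed Hardy-Littlewood-Sobolev inequality of Dou-Zhu \cite{DZ}. By H\"older's inequality,
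\begin{equation}\label{mono}
\Big(\int f^{1-\rho}\Big)^{1/\rho}\quad\text{is nondecreasing in }\rho\in(0,1)\text{ when }\int f\leqslant1.
\end{equation}
So Case II implies Case I, with its equality statement, whenever $n\geqslant1+2\sigma$. \emph{In Sections \ref{S4} and \ref{S5} we therefore consider Case I only for $n=2$.}

\subsection{Outline of the proof}

Both sides of \eqref{dual} vanish for two equal antipodal atoms. To keep minimizing sequences away from these, we fix $c\in(0,1]$ and set
\[
\Lambda(\mu)=\iint t^\sigma\ud\mu\,\ud\mu-\frac c2,\qquad\omega=\kappa_0-\frac c2.
\]
We call $\mu$ \emph{extremal} if $\Lambda(\mu)>0$, $N(\mu)>0$, and $\mu$ minimizes $\Lambda/N^{2\nu}$ among balanced probability measures with $N>0$. Comparison with the uniform measure then gives
\begin{equation}\label{energy}
\Lambda=\lambda\,\omega N^{2\nu}\qquad\text{for some }\lambda\in(0,1].
\end{equation}
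Extremal measures exist for $c<1$ and have smooth densities. Suppose one of them is not uniform, and let $m$ be the largest eigenvalue of its matrix of second moments. The second variation forces $m>1/2$. For $c$ near $1$ and $n\geqslant3$, a Pohozaev identity excludes this. For $n=2$ we also use the second variation in the two remaining directions, which Lemma \ref{Lrot} links to the Pohozaev identity. Letting $c\to1$ then gives \eqref{dual}.

\section{Extremal densities}\label{S4}

\subsection{Existence and regularity}

We work with measures, as in \cite{CDDFH}.

\begin{prop}\label{Pexist}
If $c<1$, an extremal measure exists. For $c\leqslant1$, every extremal measure has a smooth positive density $f$, and
\begin{equation}\label{EL}
Kf=w+b_0+b\cdot x,\qquad w=\frac{\nu r\Lambda}Nf^{-\rho},\qquad b_0=\frac c2+(1-\nu r)\Lambda
\end{equation}
for some $b\in\R^{n+1}$.
\end{prop}

\begin{proof}
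Since $t^\sigma\geqslant t$, balanced probability measures satisfy $\Lambda\geqslant(1-c)/2$. The functional $\Lambda$ is weakly continuous. The functional $N$ is concave and weakly upper semicontinuous, being the infimum of $r\int\phi\,\ud\mu+\rho\int\phi^{-r/\rho}$ over continuous $\phi>0$. So $N^{2\nu}/\Lambda$ attains a positive maximum when $c<1$.

Let $\mu$ be extremal, with $\Lambda=\Lambda(\mu)$ and $N=N(\mu)$. Compare $\mu$ with $(1-s)\mu+s\mu'$, use the concavity of $N$, and let $s\to0$. This shows that $\mu$ maximizes the concave functional $\mu'\mapsto\frac{\nu\Lambda}NN(\mu')-\int K\mu\,\ud\mu'$ among balanced probability measures.

The point $(1,0)$ is interior to the cone of possible masses and first moments, so Lagrange multipliers $b_0,b$ exist. That is, with $w=K\mu-b_0-b\cdot x$, the measure $\mu$ maximizes $\frac{\nu\Lambda}NN(\mu')-\int w\,\ud\mu'$ among all finite measures $\mu'\geqslant0$. It follows that $w\geqslant0$, that the singular part of $\mu$ is carried by $\{w=0\}$, and that $w=\nu r\Lambda N^{-1}f^{-\rho}$ almost everywhere.

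The function $w$ lies in $C^{0,\sigma}$, and $\sigma/\rho\geqslant n$. A zero of $w$ would therefore make $f$ non-integrable. Thus $w>0$, there is no singular part, and $f$ is continuous and positive. As $K$ maps $H^s$ to $H^{s+2\gamma}$, iteration gives $f\in C^\infty$. Integrating the equation against $f$ determines $b_0$.
\end{proof}

\subsection{Identities and the second variation}

Let $f$ be an extremal density. Choose coordinates in which $\int x_ix_jf=m_i\delta_{ij}$, with $m:=m_1\geqslant\dots\geqslant m_{n+1}>0$. Define
\begin{gather*}
d_i=1-\theta m_i,\qquad h_i=\frac1N\int x_i^2f^r,\qquad\beta_i=\int x_i^2\,(b\cdot x)f,\\
J_i=-\frac1\sigma\iint t^\sigma x_iy_i\,ff,\qquad T=\frac14\iint t^{\sigma-1}(x_1-y_1)^2ff.
\end{gather*}
Then $\sum m_i=\sum h_i=1$ and $\sum\beta_i=0$. Lemma \ref{Lthird} gives $|\beta_i|\leqslant m_i(1-m_i)|b|$.

\begin{prop}\label{Pid}
In Case I we have $b=0$ and
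\begin{equation}\label{idI}
T=\frac{cm}2+\frac\Lambda n(1-h_1),\qquad J_i\leqslant\frac{cm_i^2}{2d_i}+\frac{\Lambda h_i}{n+\sigma}.
\end{equation}
In Case II we have
\begin{align}
|b|&\leqslant\frac{\sigma\rho\Lambda}{d_1N}\min\{N,1-N\},\label{KW}\\
T&=\frac{cm}2+\frac\Lambda n\big[(1+\sigma)(1-h_1)-\sigma(1-m)\big]-\frac\theta\sigma\beta_1,\label{Poh}\\
J_i&\leqslant\frac{cm_i^2}{2d_i}+\frac\Lambda n\big[\varphi(m_i)h_i+\chi(m_i)\big]-\frac{\theta m_i(2+\sigma m_i)}{\sigma d_i^2}\beta_i,\label{Stab}
\end{align}
where
\[
\varphi(s)=\frac{r(1-s)^2-\sigma(1+\sigma)s^2}{(1-\theta s)^2},\qquad\chi(s)=\frac{\sigma s^2(2-\theta s)}{(1-\theta s)^2}.
\]
\end{prop}

\begin{proof}
Let $\ve=\rho(n+\sigma)-\sigma$. It equals $0$ in Case I and $\sigma\rho$ in Case II. Put $W=\int wf=\nu r\Lambda$ and $W_i=\int x_i^2wf=Wh_i$. By \eqref{EL},
\[
w\nabla f=\frac1r\nabla(wf),\qquad f\nabla w=-\frac\rho r\nabla(wf).
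\]

\medskip\noindent\underline{\emph{Step 1.}} A Kazdan-Warner identity.

Let $Z_i=X_if-(n+\sigma)x_if$. Integration by parts and \eqref{Xt} give
\begin{equation}\label{Z}
\int\phi Z_i=-\int f\,(X_i+\sigma x_i)\phi,\qquad KZ_i=(X_i+\sigma x_i)Kf.
\end{equation}
Here and below, $t^\sigma$ may be differentiated once under the integral, since $|x-y|^{2\sigma-1}$ is integrable. From \eqref{Z} and the symmetry of $K$ we get
\[
\int Z_iKf=0,\quad\int Z_i=0,\quad\int x_jZ_i=-d_i\delta_{ij},\quad\int wZ_i=\frac\ve r\int x_iwf.
\]
Testing \eqref{EL} with $Z_i$ thus gives $d_ib_i=\frac\ve r\int x_iwf$. In Case I this means $b=0$. In Case II it means $d_ib_i=\sigma\rho\Lambda N^{-1}\int x_if^r$. Clearly $|\int xf^r|\leqslant N$. Since $f^r\leqslant rf+\rho$, we also have $|\int xf^r|=|\int x(rf+\rho-f^r)|\leqslant1-N$. As $d_i\geqslant d_1$, \eqref{KW} follows.

\medskip\noindent\underline{\emph{Step 2.}} A Pohozaev identity.

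We have $\operatorname{div}(x_1X_1)=1-(n+1)x_1^2$ and
\[
(x_1X_1^x+y_1X_1^y)\,t=\tfrac12(x_1-y_1)^2-(x_1^2+y_1^2)\,t.
\]
Apply $x_1X_1$ to \eqref{EL}, integrate against $f$, and symmetrize the left side. The result is
\[
\sigma T-\sigma\int x_1^2fKf=\frac\rho r\big(W-(n+1)W_1\big)-\beta_1.
\]
Inserting $\int x_1^2fKf=W_1+b_0m+\beta_1$ gives both formulas for $T$.

\medskip\noindent\underline{\emph{Step 3.}} The second variation.

Let $g$ be smooth with $\int g=0$ and $\int xg=0$. The function $\Lambda(f+sg)-\lambda\omega N(f+sg)^{2\nu}$ has a minimum at $s=0$. Since $2\nu\geqslant1$, this implies
\[
\int g\,\mathcal Hg\geqslant0,\qquad\text{where}\quad\mathcal Hg=Kg+\rho wg/f.
\]
By \eqref{Z} and \eqref{EL},
\[
\mathcal HZ_i=-\ve x_iw+\sigma b_0x_i+b_i-\theta x_i\,(b\cdot x).
\]
Moreover $\int x_iwZ_i=\frac1r((1+\ve)W_i-W)$ and $\int x_i(b\cdot x)Z_i=(2-\sigma)\beta_i$. Hence
\begin{align*}
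\int Z_i\,\mathcal HZ_i&=\frac\ve r\big(W-(1+\ve)W_i\big)-\sigma b_0d_i-\theta(2-\sigma)\beta_i,\\
\int x_if\,\mathcal HZ_i&=-\ve W_i+\sigma b_0m_i-\theta\beta_i,\\
\int x_if\,\mathcal H(x_if)&=-\sigma J_i+\rho W_i.
\end{align*}
By Step 1, the function $g=m_iZ_i+d_ix_if$ is admissible. It yields
\[
\sigma d_i^2J_i\leqslant\sigma b_0m_i^2d_i+\frac\ve rm_i^2W+\Big[\rho d_i^2-2\ve m_id_i-\frac{\ve(1+\ve)}rm_i^2\Big]W_i-\theta m_i(2+\sigma m_i)\beta_i.
\]
In Case I this is the inequality in \eqref{idI}. In Case II the bracket equals $\rho d_i^2\varphi(m_i)/r$, while $W=r\Lambda$ and $b_0=\frac c2+\rho\Lambda$. This gives \eqref{Stab}.
\end{proof}

\section{Rigidity of extremal densities}\label{S5}

Throughout this section $f$ is an extremal density with $f\not\equiv1$, so that $N<1$. We reach a contradiction when $c$ is close enough to $1$, in terms of $n$ and $\sigma$ only. The value $c=1$ is allowed.

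\subsection{The largest second moment}

\begin{lem}\label{Lhalf}
We have $m>1/2$.
\end{lem}

\begin{proof}
Let $m_*=1/(n+1)$, so that $m\geqslant m_*$, and suppose $m\leqslant1/2$. The function $x_1f$ has mean zero and $\Pi_1(x_1f)=(n+1)mx_1$. By \eqref{FH}, $J_1\geqslant\frac{(n+1)\kappa_0}{n+\sigma}m^2$. Using $\theta\kappa_0\leqslant2\omega$, we obtain
\begin{equation}\label{low}
\frac{nd_1^2}{\omega m^2}\Big(J_1-\frac{cm^2}{2d_1}\Big)\geqslant L:=n(1-\theta m)\Big(1-\frac{2(n+1)(m-m_*)}{n+\sigma}\Big).
\end{equation}
Comparing with the value at $m=1/2$ gives $L\geqslant(1+\sigma)/2$. Put $\tilde m=rm+\rho m_*\leqslant m$. From $f^r\leqslant rf+\rho$ we get
\begin{equation}\label{tan}
Nh_1\leqslant\tilde m,\qquad N(1-h_1)\leqslant1-\tilde m.
\end{equation}

\medskip\noindent\underline{\emph{Case I.}} By \eqref{energy} and \eqref{tan}, $\Lambda h_1<\omega m$. Then \eqref{idI} and \eqref{low} give $m(n+\sigma+2-2(n+1)m)<1-\theta m$. This says $((n+1)m-1)(2m-1)>0$, a contradiction.

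\medskip\noindent\underline{\emph{Case II.}} Introduce the positive numbers
\[
k_1=\frac{r(1-m)^2}{m^2}+\sigma\theta(1-m),\qquad k_2=\sigma(2-\theta m).
\]
They satisfy $d_1^2m^{-2}(\varphi(m)h_1+\chi(m))=k_1h_1+k_2(1-h_1)$. Combine \eqref{low} with \eqref{Stab}, \eqref{KW}, \eqref{energy}, \eqref{tan} and $1-m\leqslant d_1$. We find
\begin{equation}\label{LL}
L\leqslant N\big[k_1\tilde m+k_2(1-\tilde m)\big]+\theta\sigma(2+\sigma m)N(1-N).
\end{equation}
Here $\theta\sigma(2+\sigma m)\leqslant(2+\sigma)/4\leqslant L$.

We claim that the bracket is also at most $L$. Since $k_1m+k_2(1-m)=r(1-m)^2/m+2\sigma(1-m)$, we have $L-k_1\tilde m-k_2(1-\tilde m)=(m-m_*)Q(m)$, where
\[
Q(m)=\frac{r(n+1)}m-r+2\sigma-n\theta-\frac{2n(n+1)(1-\theta m)}{n+\sigma}+\rho\Big(\frac{r(1-m)^2}{m^2}-\sigma(1+\sigma)\Big).
\]
On $(0,1/2]$ we have $Q'\leqslant(n+1)(2-4r)\leqslant0$. Also
\[
Q(\tfrac12)=\rho\Big(\frac{(n^2-1)\sigma}{n+\sigma}+r-\sigma-\sigma^2\Big)\geqslant\rho\big((n-2)\sigma+r-\sigma^2\big)>0,
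\]
because $n\geqslant3$ or $\sigma\leqslant1/2$. This proves the claim. Now \eqref{LL} gives $1\leqslant N(2-N)$, contrary to $N<1$.
\end{proof}

We may therefore set
\[
Y=2(1-m)\in(0,1),\qquad N_*=Y^\rho,\qquad H=\frac1N\Big(\frac n{(n+1)(1-m)}\Big)^\rho.
\]

\begin{lem}\label{LHolder}
In Case II,
\[
1-h_1\leqslant(1-m)H,\qquad N^2H\leqslant\Big(1+\frac\sigma6\Big)\frac N{N_*},\qquad N\leqslant N_*.
\]
\end{lem}

\begin{proof}
The first bound is H\"older's inequality with weight $1-x_1^2$. The second follows from $(\frac{2n}{n+1})^{\sigma/n}\leqslant1+\frac{\sigma(n-1)}{n(n+1)}\leqslant1+\frac\sigma6$.

For the third, suppose first that $n\geqslant3$. Then \eqref{mono} and the Cauchy-Schwarz inequality give
\[
N^{1/\rho}\leqslant\Big(\int f^{1/2}\Big)^2\leqslant(1-m)\int\frac1{1-x_1^2}=\frac{n-1}{n-2}(1-m)\leqslant Y.
\]
If $n=2$, then $\rho\leqslant1/4$. Let $I_j=\int_0^1(1+Y-z^2)^{-j}\ud z$. By \eqref{mono} and H\"older's inequality,
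\[
N^{1/\rho}\leqslant\Big(\int f^{3/4}\Big)^4\leqslant\Big(\int(1+Y-x_1^2)f\Big)^3I_3=\frac{27}8Y^3I_3.
\]
We have $(1+Y)I_1=1+\int_0^1\frac{z^2\,\ud z}{1+Y-z^2}\leqslant1+\frac1{3Y}$. Integrating by parts twice,
\[
Y^2I_3=\frac1{4(1+Y)}+\frac{3Y+3Y^2I_1}{8(1+Y)^2}\leqslant\frac{(1+2Y)^2}{4(1+Y)^3}\leqslant\frac8{27}.
\]
So again $N^{1/\rho}\leqslant Y$.
\end{proof}

For a function $F$ of $t$, write $\langle F\rangle=\frac1{2m}\iint F(t)(x_1-y_1)^2ff$. Since $f$ is balanced and its second moments are diagonal,
\begin{equation}\label{mom}
\langle1\rangle=1,\qquad\langle t\rangle=\frac{1+m}2,\qquad T=\frac m2\langle t^{-\theta}\rangle.
\end{equation}

\subsection{Spheres of dimension at least three}\label{Shigh}

Here we are in Case II. Comparing power series gives $(1-s)^{-\theta}-1\geqslant\theta s/(1-\frac{1+\theta}2s)$ for $0\leqslant s<1$. By \eqref{mom} and Jensen's inequality,
\begin{equation}\label{Jensen}
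T-\frac m2\geqslant\frac m2\Big[\Big(\frac2{1+m}\Big)^\theta-1\Big]\geqslant\frac{\theta m(1-m)}{2+2m+\sigma(1-m)}.
\end{equation}
For an upper bound, use \eqref{Poh}, \eqref{KW}, \eqref{energy} and Lemma \ref{LHolder}, together with $d_1\geqslant\sigma$ and $N(1-N)\leqslant(1-N^2)/2$. They give
\[
T-\frac m2\leqslant\frac{\lambda\omega(1-m)}n\Big[(1+\sigma)\Big(1+\frac\sigma6\Big)\frac N{N_*}-\sigma+\frac{1+\sigma}2(1-N^2)\Big].
\]
The bracket increases with $N\in[0,N_*]$, and $N_*^2\geqslant Y$. So it is at most $1+\frac\sigma3+\frac{1+\sigma}2(2m-1)$. With \eqref{Jensen} and Lemma \ref{Lconst}(1) we conclude that
\begin{equation}\label{contr}
\frac{2(3+2\sigma)m}{2+2m+\sigma(1-m)}\leqslant\frac\omega{\omega_1}\Big[1+\frac\sigma3+\frac{1+\sigma}2(2m-1)\Big].
\end{equation}
The left side is concave in $m$, with values $1+\frac{3\sigma}{6+\sigma}$ at $m=\frac12$ and $\frac32+\sigma$ at $m=1$. The bracket is affine in $m$, with the strictly smaller values $1+\frac\sigma3$ and $\frac32+\frac{5\sigma}6$. Since $\omega\to\omega_1$ as $c\to1$, \eqref{contr} fails on all of $[\frac12,1]$ for $c$ near $1$.

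\subsection{Two-spheres}\label{Stwo}

Now let $n=2$. Put $\delta=(m_2+m_3)/2=Y/4$ and
\[
g_0=\frac{2(1+\sigma)}{2-\sigma},\qquad g_1=\frac{(1+\sigma)(8+\sigma)}{2(2-\sigma)(3+\sigma)}<g_0,\qquad B=\frac2{2-\sigma}-\frac1{2+\sigma}.
\]
The next lemma replaces \eqref{Jensen}. Its proof does not use the equation \eqref{EL}.

\begin{lem}\label{Lrot}
We have $\omega_1\big[g_0(1-Y)+g_1Y\big]\leqslant\mathcal R/(1-m)$, where
\[
\mathcal R=(1+\sigma)\sum_{i=2,3}\Big(J_i-\frac{m_i^2}{2d_i}\Big)+\frac4{2-\sigma}\Big(T-\frac m2\Big)-\int(1-x_1^2)\Big(Kf-\frac12\Big)f.
\]
\end{lem}

\begin{proof}
Let $R=x_2\partial_3-x_3\partial_2$. Since $f$ is balanced, $Rf$ has no components of degree $0$ or $1$. By \eqref{FH}, $\kappa_l(1+\sigma)>0$ for all $l\geqslant2$. Moreover $\int x_2x_3Rf=m_3-m_2$ and $\int x_2^2x_3^2=1/15$. Therefore
\begin{equation}\label{pos}
\int Rf\,K_{1+\sigma}Rf\geqslant\frac{15\sigma(1+\sigma)(m_2-m_3)^2}{(2+\sigma)(3+\sigma)(4+\sigma)}\geqslant\frac{\sigma(1+\sigma)}{3+\sigma}(m_2-m_3)^2.
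\end{equation}
The kernel $t^{1+\sigma}$ is $C^2$, so we may move both derivatives onto it. We have
\begin{align*}
R^xR^y\,t^{1+\sigma}&=-\frac{1+\sigma}2\Big[t^\sigma(x_2y_2+x_3y_3)+\frac\sigma2t^{\sigma-1}(x_2y_3-x_3y_2)^2\Big],\\
(x_2y_3-x_3y_2)^2&=2t(x_2y_2+x_3y_3)+t(2-x_1^2-y_1^2)-(1-t)(x_1-y_1)^2.
\end{align*}
The second identity comes from expanding $e_1$ in the orthogonal frame $x-y$, $x+y$, $x\times y$. Thus \eqref{pos} becomes
\begin{equation}\label{rot1}
(1+\sigma)(J_2+J_3)\geqslant\int(1-x_1^2)fKf+m\langle t^\sigma\rangle-2T+\frac{2(m_2-m_3)^2}{3+\sigma}.
\end{equation}

The function $(2-\sigma)(t-t^\theta)+\sigma(1-t^{1+\theta})$ is convex on $(0,1]$ and vanishes with its derivative at $t=1$. Hence it is nonnegative, that is, $t^\sigma\geqslant1-\frac\sigma{2-\sigma}(t^{-\theta}-t)$. By \eqref{mom},
\begin{equation}\label{rot2}
m\langle t^\sigma\rangle-2T\geqslant-\frac4{2-\sigma}\Big(T-\frac m2\Big)-\frac{\sigma m(1-m)}{2(2-\sigma)}.
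\end{equation}
Since $\delta<1/4$, we have $1-\theta\delta\geqslant\frac{3+\sigma}4$ and $d_2d_3\geqslant1-2\theta\delta\geqslant\frac{1+\sigma}2$. So
\begin{equation}\label{rot3}
\sum_{i=2,3}\frac{m_i^2}{2d_i}=\frac{\delta^2}{1-\theta\delta}+\frac{(m_2-m_3)^2}{4(1-\theta\delta)d_2d_3}\leqslant\frac{\delta^2}{1-\theta\delta}+\frac{2(m_2-m_3)^2}{(1+\sigma)(3+\sigma)}.
\end{equation}
Combining \eqref{rot1}--\eqref{rot3} with $1-m=2\delta$ gives
\[
\frac{\mathcal R}{1-m}\geqslant\frac{\theta+\sigma\delta}{2-\sigma}-\frac{(1+\sigma)\delta}{2(1-\theta\delta)}.
\]
The right side is concave in $\delta$. It equals $\omega_1g_0$ at $\delta=0$ and $\omega_1g_1$ at $\delta=1/4$.
\end{proof}

We now bound $\mathcal R$ from above by means of Proposition \ref{Pid}.

\medskip\noindent\underline{\emph{Case I.}} Here $w=Kf-c/2$, and \eqref{idI} gives
\[
\mathcal R\leqslant B\int(1-x_1^2)wf+\frac{(1-c)(1-m)}2.
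\]
Since $w$ is a decreasing function of $f$, Chebyshev's integral inequality for the probability density $\frac32(1-x_1^2)$ yields
\[
\frac1{1-m}\int(1-x_1^2)wf\leqslant\frac32\int(1-x_1^2)w=\omega+\frac{3m-1}2|\kappa_2|\leqslant\omega+\frac{\omega_1}6.
\]
In the last step we used $|\kappa_2|=\frac{2\sigma\omega_1}{(2+\sigma)(3+\sigma)}\leqslant\frac{\omega_1}6$. Lemma \ref{Lrot} now gives $\omega_1g_1\leqslant B(\omega+\frac{\omega_1}6)+\frac{1-c}2$. This is false for $c$ near $1$, because
\[
g_1-\frac76B=\frac{6+\sigma+12\sigma^2+3\sigma^3}{6(4-\sigma^2)(3+\sigma)}>0.
\]

\medskip\noindent\underline{\emph{Case II.}} Here $\sigma\leqslant1/2$, $\rho=\sigma/2$, $r=(2-\sigma)/2\geqslant3/4$ and $H=(3\delta)^{-\rho}/N$. We first claim that
\begin{equation}\label{claim}
\sum_{i=2,3}\big[\varphi(m_i)h_i+\chi(m_i)\big]\leqslant(1-m)\Big[\frac1{1+\rho}+r(H-1)\Big].
\end{equation}
For $0<s\leqslant1/2$ we have $0\leqslant\varphi(s)\leqslant r$, since $r\geqslant\sigma(1+\sigma)$. With $k=\sigma s/(1-\theta s)$,
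\[
s\varphi(s)+\chi(s)=s\big(r+2\rho k-(1+\rho)k^2\big)\leqslant\frac s{1+\rho}.
\]
It therefore suffices to prove $\sum_{i=2,3}(h_i-m_i)_+\leqslant2\delta(H-1)$.

Let $\phi(s)=s((3s)^{-\rho}-1)$. This function is concave, and it is nonnegative exactly for $s\leqslant1/3$. H\"older's inequality gives $N(h_i-m_i)\leqslant\phi(m_i)+m_i(1-N)$. So we need only
\[
\phi(m_2)_++\phi(m_3)_+\leqslant2\phi(\delta).
\]
If $m_2\leqslant1/3$, this is concavity. Otherwise $\phi(m_2)<0$ and $\frac16<\delta<\frac14$. As $r/\rho\geqslant3$, we then have
\[
\max\phi=\frac\rho3\,r^{r/\rho}\leqslant\frac{9\rho}{64}<\frac\rho2\log\frac43\leqslant2\min\big\{\phi(\tfrac16),\phi(\tfrac14)\big\}\leqslant2\phi(\delta).
\]
This proves \eqref{claim}.

Next, insert \eqref{Poh} and \eqref{Stab} into $\mathcal R$, together with $\beta_1=-\beta_2-\beta_3$ and
\[
\int(1-x_1^2)\Big(Kf-\frac c2\Big)f=r\Lambda(1-h_1)+\rho\Lambda(1-m)+\beta_2+\beta_3.
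\]
For $i=2,3$, the resulting coefficient of $\beta_i$ is
\[
\frac1\sigma\Big[\frac{2\theta}r-\sigma-\frac{(1+\sigma)\theta m_i(2+\sigma m_i)}{d_i^2}\Big].
\]
We have $2\theta-\sigma\leqslant\frac{2\theta}r-\sigma\leqslant2\theta$. Since $m_i\leqslant1/2$, the last fraction lies between $0$ and $\frac{\theta(4+\sigma)}{1+\sigma}\leqslant4\theta-\sigma$. So the terms in $\beta_2,\beta_3$ contribute at most $\frac{2\theta}\sigma(1-m)|b|$.

The remaining terms are bounded by \eqref{claim} and by $1-h_1\leqslant(1-m)H$, whose coefficient $(\frac{1+\sigma}r-r)\Lambda$ is positive. With
\[
A=g_0-\frac{\theta r}2,\qquad A'=A-B=\frac\sigma r+\frac1{2+\sigma}-\frac{\theta r}2,
\]
the outcome is
\[
\frac{\mathcal R}{1-m}\leqslant\Lambda(AH-A')+\frac{2\theta}\sigma|b|+\frac{1-c}2.
\]
Let $\zeta=\min\{N_*^2,\frac14\}$, so that $N\min\{N,1-N\}\leqslant\zeta$. By \eqref{energy}, \eqref{KW} and Lemmas \ref{LHolder} and \ref{Lrot},
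\begin{gather}
\omega_1\big[g_0(1-Y)+g_1Y\big]\leqslant\lambda\omega F+\frac{1-c}2,\label{last}\\
F:=A\Big(1+\frac\sigma6\Big)\frac N{N_*}-A'N^2+\frac{\theta\sigma}{d_1}\zeta.\notag
\end{gather}

It remains to estimate $F$. We have $A\leqslant g_0\leqslant2$. From $\frac1{2+\sigma}\geqslant\frac r2$ we get $A'\geqslant\sigma(\frac1r+\frac r2)\geqslant\frac54\sigma$. Also $A\geqslant2A'$, because
\[
(2+\sigma)(A-2A')=\frac{\theta(4-\sigma^2)}4-\frac{\sigma^2}r\geqslant\frac{15}{32}-\frac13>0.
\]
Hence $F$ increases with $N\in[0,N_*]$, and
\[
F\leqslant A(1-Y)+BY+\frac\sigma3-A'(N_*^2-Y)+\frac{\theta\sigma}{d_1}\zeta.
\]
Since $Y\leqslant N_*^4$, we have $\frac{N_*^2-Y}{1-Y}\geqslant\frac{N_*^2}{1+N_*^2}\geqslant\frac45\zeta$. Since $d_1=\sigma+\theta Y/2$, convexity gives $\frac{\theta\sigma}{d_1}\leqslant\theta(1-Y)+\frac{2\theta\sigma}{1+\sigma}Y$. Thus $F\leqslant F_0(1-Y)+F_1Y$, where
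\[
F_0=A+\frac\sigma3+\frac{\theta-\sigma}4,\qquad F_1=B+\frac\sigma3+\frac{\theta\sigma}{2(1+\sigma)}.
\]
Now $g_0-F_0=\frac14(\theta^2-\frac\sigma3)\geqslant\frac1{48}$. Further,
\[
g_1-B=\frac{4+4\sigma+5\sigma^2+\sigma^3}{2(4-\sigma^2)(3+\sigma)}\geqslant\frac{4+4\sigma+5\sigma^2}{8(3+\sigma)}>\frac\sigma3+\frac1{11}>\frac\sigma3+\frac{\theta\sigma}{2(1+\sigma)}.
\]
The last two inequalities amount to $60-156\sigma+77\sigma^2>0$ and $2-9\sigma+11\sigma^2>0$, both true on $[0,\frac12]$. So $0<F_0<g_0$ and $0<F_1<g_1$, and these four numbers depend only on $\sigma$. Therefore \eqref{last} fails for $c$ near $1$.

\subsection{Proof of Theorem \ref{Tdual}}

By Sections \ref{Shigh} and \ref{Stwo}, there is $c_0<1$ such that for $c_0\leqslant c\leqslant1$ every extremal density equals $1$. For $c_0\leqslant c<1$, Proposition \ref{Pexist} then gives $\Lambda(\mu)\geqslant\omega N(\mu)^{2\nu}$ for all balanced probability measures. Letting $c\to1$ proves \eqref{dual}. If equality holds and $N(\mu)>0$, then $\mu$ is extremal for $c=1$, hence uniform. \hfill$\Box$

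\section{Sharp remainder terms on spheres and three-balls}\label{S6}

\noindent\textbf{Proof of Theorem \ref{Tsphere}.}
The statements about the second inequality in \eqref{mainsphere} follow from \eqref{rem}. For the first, we may assume by invariance that $a=0$ and $\|u\|_p=1$. Put $\alpha=1-C$. By \eqref{ED} and \eqref{rem}, we must show
\begin{equation}\label{goal}
\bar u^2\leqslant\|u\|_p^2+\alpha D[u].
\end{equation}
In assertion (2) take $f=u^p$ and use Case II. In assertions (1) and (3) take $f=u^{p-1}/\int u^{p-1}$ and use Case I, where $N^\nu=\|f\|_q$. In all three situations $\int f=1$ and $\int uf=N^\nu$. Set $D^*=\kappa_0^{-1}\sum_{l\geqslant2}|\kappa_l|\,\|\Pi_lf\|_2^2$, so that
\begin{equation}\label{If}
\frac1{\kappa_0}\iint t^\sigma ff=1-C_2\Big|\int xf\Big|^2-D^*.
\end{equation}
We claim that
\begin{equation}\label{key}
N^{2\nu}+D^*/\alpha\leqslant1,\qquad\text{with equality only if }f\equiv1.
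\end{equation}
In (1) and (2) the density $f$ is balanced and $\omega_1=\alpha\kappa_0$, so \eqref{key} is Theorem \ref{Tdual}.

In (3), let $\tilde f=f_\psi$ be a maximizer from Lemma \ref{Lbal}. Apply Theorem \ref{Tdual} to $\tilde f/\|\tilde f\|_1$. Using $C_2<C_1$ and $\|\tilde f\|_q\leqslant\|\tilde f\|_1$, we get
\begin{align*}
\frac1{\kappa_0}\iint t^\sigma ff&\geqslant C_1\|\tilde f\|_1^2+(1-C_1)\|\tilde f\|_q^2\\
&\geqslant C_2V(\tilde f)+(1-C_2)\|f\|_q^2\ \geqslant\ C_2V(f)+(1-C_2)\|f\|_q^2.
\end{align*}
By \eqref{If}, this is the inequality in \eqref{key}. If equality holds, then $V(f)=V(\tilde f)$. We may then take $\tilde f=f$, and Theorem \ref{Tdual} gives $f\equiv1$.

In each situation $\Pi_1u=0$ or $\Pi_1f=0$. Two applications of the Cauchy-Schwarz inequality give
\[
\bar u\leqslant\int uf+\sqrt{D^*D[u]}\leqslant\big(N^{2\nu}+D^*/\alpha\big)^{1/2}\big(1+\alpha D[u]\big)^{1/2}.
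\]
With \eqref{key} this proves \eqref{goal}, and equality forces $u$ to be constant.

It remains to prove sharpness. Let $l$ run over the even integers $l\geqslant2$ for (1) and (2), and over all $l\geqslant2$ for (3). Put
\[
\Phi(x)=\sum_l\frac{n_l|\kappa_l|}{\kappa_0}G_l(x_1).
\]
Since $\|G_l(x_1)\|_2^2=1/n_l$, Lemma \ref{Lconst}(2) gives $D[\Phi]=\alpha=\Phi(e_1)=\max\Phi$. In particular $\Phi\in H^\gamma\subset C^{0,\sigma}$. For $\ve>0$ the function $u=\alpha+\ve-\Phi$ is positive. It has $0$ as a center of the required kind, because $u$ is even in (1) and (2), and $\Pi_1u=0$ in (3).

As $\alpha-\Phi=O(|x-e_1|^\sigma)$, we have $\int u^p\to\infty$ when $\ve\to0$, that is, $\|u\|_p\to0$. Meanwhile $\bar u^2\to\alpha^2=\alpha D[u]$. So $\alpha$ cannot be lowered in \eqref{goal}. \hfill$\Box$

\medskip

\noindent\textbf{Completion of the proof of Theorem \ref{Tball}.}
For $n=2$ and $\sigma=1/2$ we have $C_1=3/4$, $C_2=3/5$ and $8\pi S=3\pi$. The function $U_a$ is biharmonic, satisfies \eqref{Neumann}, and has trace $v_a$. Apply \eqref{ext} to $U$ and to $U-\ell_u(a)U_a$. The same term $\int_{\B^3}(\Delta(U-\hat U))^2\ud x$ appears in both, and it vanishes only if $U=\hat U$. Since $C_1,C_2<1$, the inequalities and their equality cases follow from Theorem \ref{Tsphere}. For sharpness, replace $\Phi$ above by its partial sums and take biharmonic extensions. \hfill$\Box$

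\medskip

We close with an application to the stability constant of K\"onig \cite{Konig}. Let $\mathcal M=\{sv_a:s>0,\ a\in\B^{n+1}\}$. Let $\mathsf d(u)$ be the infimum of $E[u-v]$ over those $v\in\mathcal M$ for which $u-v$ is $E$-orthogonal to $T_v\mathcal M$, and put
\[
c_{BE}=\inf_{0<u\in H^\gamma\setminus\mathcal M}\frac{E[u]+S\|u\|_p^2}{\mathsf d(u)}.
\]
K\"onig proved that $0<c_{BE}<\frac{4\gamma}{n+2\gamma+2}$ for $n\geqslant2$ and $0<\sigma<1$.

\begin{cor}\label{CBE}
For $n\geqslant2$ and $0<\sigma<1$, the infimum $c_{BE}$ is attained, and $c_{BE}>C_1\geqslant2^{\sigma-1}$. In particular, $\frac34<c_{BE}<\frac67$ for $P_3$ on $\S^2$.
\end{cor}

\begin{proof}
For $v=sv_a$, the orthogonality condition means that $s=\ell_u(a)$ and $\nabla\ell_u(a)=0$. By \eqref{rem},
\begin{equation}\label{dist}
\mathsf d(u)=\min_aE[u-\ell_u(a)v_a].
\end{equation}
Move a minimum point of $\ell_u$ to the origin and normalize. We find that $1-c_{BE}$ is the supremum of $(1-\|u\|_p^2)/D[u]$ over nonconstant $u>0$ with $\bar u=1=\min\ell_u$. Such functions have $\Pi_1u=0$.

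This supremum is positive and the numerator is at most $1$, so a maximizing sequence $u_j$ is bounded in $H^\gamma$. A subsequence converges weakly and uniformly to some $u\geqslant0$ with $\bar u=1$ and $\ell_u\geqslant1$.

Suppose $u(x_0)=0$. Since smooth functions are dense in $H^\gamma\subset C^{0,\sigma}$, we have $u(x)=o(|x-x_0|^\sigma)$. Rescaling by $1-s$ and using dominated convergence,
\[
\ell_u(sx_0)=\int u\,\Big(\frac{1-s^2}{(1-s)^2+s|x-x_0|^2}\Big)^{n+\sigma}\longrightarrow0\qquad\text{as }s\to1.
\]
This contradicts $\ell_u\geqslant1$. Hence $u>0$ and $\|u_j\|_p\to\|u\|_p$.

If $u\equiv1$, Taylor expansion and $\Pi_1u_j=0$ give
\[
1-\|u_j\|_p^2=(1-p+o(1))\|u_j-1\|_2^2\leqslant\Big(\frac\theta{n+1+\sigma}+o(1)\Big)D[u_j].
\]
Then $c_{BE}\geqslant\frac{4\gamma}{n+2\gamma+2}$, contrary to K\"onig's strict upper bound. So $u$ is nonconstant, and it attains the supremum because $D$ is weakly lower semicontinuous.

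Finally, \eqref{dist} and the strict inequality in Theorem \ref{Tsphere}(1), applied to this $u$, give $c_{BE}>C_1$. Jensen's inequality gives $\kappa_0\leqslant2^{-\sigma}$, that is, $C_1\geqslant2^{\sigma-1}$.
\end{proof}

\begin{rem}
Take $u=e^{-\sigma v}$ with $v$ smooth in Theorem \ref{Tsphere}(2), and let $\sigma\to0$. For all $n\geqslant2$ this gives
\[
\frac1n\log\fint e^{nv}\leqslant\bar v+\frac1{4(n-1)!}\fint vP_nv\qquad\text{whenever}\quad\fint xe^{nv}=0,
\]
which is the inequality of \cite{GM,GLWY}. Our argument for $n=2$ does not use the sphere covering inequality.
\end{rem}

\begin{rem}
Some restriction on $\sigma$ is necessary in Case II of Theorem \ref{Tdual} when $n=2$. Dividing \eqref{dual} by $\theta$ and letting $\sigma\to1$ would give $-\iint t\log t\,\ud\mu\,\ud\mu\geqslant\frac14(\int\sqrt f)^2$. Take $\mu=\frac{1-s}2(\delta_{e_1}+\delta_{-e_1})+sg$, with $g$ an even probability density, and let $s\to0$. We would get $\int\eta g\geqslant\frac14(\int\sqrt g)^2$, where $\eta=-t\log t-(1-t)\log(1-t)$ and $t=t(\cdot,e_1)$. This fails for suitable $g$, because $\int1/\eta=\infty$. A proof of Theorem \ref{Tsphere}(2) for $n=2$ and $\sigma$ near $1$ would thus need another route.
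\end{rem}

\end{document}
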